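# On exactly solvable Schrödinger equations

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that exact solvability forces integrability. Suppose that a differential operator with algebraic coefficients, in any number of variables, has a complete family of eigenfunctions satisfying linear ordinary differential equations of bounded order and degree. No Ansatz, coordinate system or symmetry is assumed. Then the operator has a complete set of rational symmetry operators. If it is solvable in this sense for uncountably many values of Planck's constant, its classical Hamiltonian is integrable.

For the hydrogen atom in a homogeneous magnetic field we prove much more. At every nonzero field strength, no bound state is differentially algebraic. Hence not even one bound state is a finite expression in solutions of algebraic ordinary differential equations, linear or nonlinear. The same holds for all one-electron molecules, and for the scattering states and resonances of the atom away from the Landau thresholds.

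## I. Introduction

Nearly every Schrödinger equation that has been solved exactly was solved by reducing it to ordinary differential equations (ODEs). This paper asks when such a reduction is possible, by any method, for a particle in an electromagnetic field,

$$i\hbar\,\psi_t=H\psi,\qquad H=(-i\hbar\nabla-\vec A)^2+V. \tag{1}$$

The classical reduction is separation of variables. Eisenhart [1] found the separable potentials in three dimensions. Smorodinsky, Winternitz and their co-workers [2], and later Kalnins and Miller (see [3]), identified the separation constants as eigenvalues of commuting symmetry operators. Zhdanov and Zhalij [4] classified the time-dependent equations (1) that separate into second-order ODEs, and found that the magnetic field has to be homogeneous.

These classifications begin with a product Ansatz, and there are solvable equations that do not fit it. Examples are the Calogero–Moser operators [5] and certain integrable magnetic systems [6]. All of these still have commuting symmetries. It is well understood how a complete commuting set of operators reduces an eigenvalue problem to a holonomic system, that is, to compatible linear ODEs [7]. The conjecture of Tempesta, Turbiner and Winternitz [8] also leads from symmetry to solvability. Kontsevich [9] has proposed a general correspondence between families of holonomic systems and families of Lagrangian varieties. We know of no general theorem leading from solvability to symmetry.

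Our first result is such a theorem. A complete family of holonomic eigenfunctions of bounded complexity produces a complete set of symmetry operators, which are quotients of differential operators. Their classical limits make the classical system integrable (Theorems 1 and 2). Classical non-integrability theorems thereby become obstructions to solving the quantum problem.

This leaves room for isolated exact solutions and for nonlinear ODEs. We exclude both for the operator

$$H=(-i\nabla-\vec A)^2-\sum_i\frac{Z_i}{|\vec x-\vec a_i|},\qquad \vec A=b\,(-y,x,0),\quad b>0. \tag{2}$$

With one nucleus this is the quadratic Zeeman problem, a standard example of a non-separable system [10]. Kummer and Sáenz [11] proved that its classical counterpart is not integrable. On the quantum side there are solutions by infinite series [12], and the planar analogue has elementary eigenfunctions at special field strengths [13]. The Coulomb problem in a magnetic field does separate if an electric potential is added to cancel the term $\vec A^{\,2}$ [4]. For (2) itself we prove that no bound state is differentially algebraic (Theorem 3).

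Section II treats the general problem and Section III the operator (2). The two sections are logically independent. Section IV discusses the limits of the results.

## II. Exact solvability and integrability

We first say what it means for a problem to reduce to linear ODEs. Let $U\subset\mathbf R^n$ be connected and open. An analytic function $\psi$ on $U$ has *complexity at most $d$* if for each $a=1,\dots,n$ it satisfies a nonzero equation

$$\sum_{j=0}^{d}w_{aj}(x)\,\partial_a^j\psi=0, \tag{3}$$

where the $w_{aj}$ are polynomials in $x_1,\dots,x_n$ of degree at most $d$. The functions of finite complexity are the holonomic functions. A family of functions is *complete* if no nonzero differential operator with algebraic coefficients annihilates all its members.

We call a differential operator with algebraic coefficients *exactly solvable* if it has a complete family of eigenfunctions of bounded complexity. No boundary conditions are imposed, and the equations (3) may vary with the eigenfunction in any way. Three comments show the scope of the definition.

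1. An orthonormal basis of $L^2$, restricted to $U$, is complete. Indeed, if $L$ annihilates it, then $L^*\varphi=0$ for every test function $\varphi$ supported where $L$ is regular.

2. If holonomic functions depend analytically on separation constants ranging over a connected domain, their complexity is automatically bounded. The existence of (3) is an analytic condition on the constants, and the domain is not a countable union of proper analytic subsets.

3. Time-dependent equations are included. Take solutions of (1) of bounded complexity in $(t,\vec x)$ that have no common annihilator free of $\partial_t$. Their multiples by $e^{-iEt/\hbar}$ form a complete family of eigenfunctions of $i\hbar\partial_t-H$.

Next we describe the symmetry operators. Let $K$ be a finite extension of $\mathbf C(x)$ containing the coefficients under consideration. Choose a finitely generated subalgebra $\mathcal O$ that contains them, has fraction field $K$, and is étale over $\mathbf C[x]$. Let $\mathcal D$ be the $\mathbf C[\hbar]$-algebra generated by $\mathcal O$ and $\hat p_a=-i\hbar\partial_a$. It is a noetherian domain, and $\mathcal D/\hbar\mathcal D=\mathcal O[p]$.

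The elements of its skew field of fractions $\mathcal Q$ are called *rational operators*. The order of divisibility by $\hbar$ extends to a discrete valuation of $\mathcal Q$, with valuation ring $\mathcal Q_0$ and residue field $K(p)$. The residue $\bar R$ of $R\in\mathcal Q_0$ is its *classical limit*.

For $H\in\mathcal D$ put

$$\mathcal Z=\{R\in\mathcal Q:[H,R]=0\},\qquad \mathcal Z_0=\mathcal Z\cap\mathcal Q_0,\qquad \mathcal I=\mathcal Z_0/\hbar\mathcal Z_0\subset K(p).$$

Here $\mathcal Z$ is a skew field, and every nonzero one-sided ideal of $\mathcal Z_0$ is generated by a power of $\hbar$. The field $\mathcal I$ consists of first integrals of $\bar H$ and is closed under the Poisson bracket.

We say that $m\ge n$ independent functions on phase space form a *complete set* if their generic common level sets are isotropic. For $m=n$ this means that they are in involution. For $m>n$ it is the condition of non-commutative integrability [14].

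Assume from now on that $H\in\mathcal D$ is exactly solvable on $U$ for uncountably many values of $\hbar$. We shall replace all the eigenfunctions by one generic eigenfunction and pass to the classical limit in the equations it satisfies. The limit will be a Lagrangian variety containing a generic level set of $\mathcal I$.

Let $\mathcal O_r$ be the span of the products of at most $r$ generators of $\mathcal O$, among which we include the $x_a$. Choose $c\ge1$ with $\partial_a\mathcal O_1\subset\mathcal O_c$. Let $\mathcal D_j$ be the $\mathbf C[\hbar]$-span of the spaces $\mathcal O_r\hat p^\alpha$ with $r+c|\alpha|\le j$. This filtration is multiplicative. We write $\mathcal O[p]_j$ for its classical limit.

**Lemma 1** *There exist a differential field $\Omega\supset K(\hbar)$, a subfield $F$ of constants finitely generated over $\mathbf C(\hbar)$, and elements $\Psi\in\Omega$ and $E\in F$ such that*

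$$H\Psi=E\Psi,\qquad L\Psi\ne0\ \text{ for }0\ne L\in\mathcal D,\qquad \dim_F F\mathcal D_j\Psi=O(j^n). \tag{4}$$

**Proof.** One bound $d$ serves for infinitely many nonzero values of $\hbar$. Consider all pairs $(\hbar,\psi)$ formed by such a value and a member of the corresponding complete family.

For $0\ne L\in\mathcal D$, the set of pairs with $L\psi\ne0$ is nonempty. Finitely many nonzero elements of $\mathcal D$ have a nonzero common left multiple, so these sets have the finite intersection property. Choose an ultrafilter containing them all, and let $\Omega$ be the corresponding ultrapower of the field of meromorphic functions on $U$. The classes of the values of $\hbar$, of the eigenfunctions and of the eigenvalues satisfy the first two conditions in (4).

Let $F$ be generated over $\mathbf C(\hbar)$ by $E$ and the classes of the finitely many numerical coefficients in (3). Then $\Psi$ satisfies nonzero equations (3) over $F[x]$. Let $d_a$ be their orders and $w$ the product of their leading coefficients.

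By induction on the total order, every derivative of $\Psi$ is an $F[x,1/w]$-combination of the finitely many elements $e_\beta=\partial^\beta\Psi$ with $\beta_a<d_a$. Replace $w$ by a power so that $w\,\partial_ae_\beta\in\sum_\gamma F[x]e_\gamma$. Then, for some constant $C$,

$$F\mathcal D_j\Psi\subset w^{-j}\sum_\beta F\mathcal O_{Cj}\,e_\beta .$$

Since $\dim\mathcal O_r=O(r^n)$, the last condition in (4) follows. ▷

Let $J$ be the annihilator of $\Psi$ in $F\otimes_{\mathbf C[\hbar]}\mathcal D$, and put

$$M=\mathcal Q\otimes_{\mathcal D}F\mathcal D\Psi,\qquad M_E=\{v\in M:Hv=Ev\}.$$

The actions of $F$ and $\mathcal Q$ on $M$ commute, and $M_E$ is stable under $F$ and $\mathcal Z$. By (4), the image of $\Psi$ in $M_E$ is nonzero. We denote it by $\Psi$ again.

Elements of $M_E$ that are linearly independent over $\mathcal Z$ remain so over $\mathcal Q$. Otherwise take a shortest relation $v_1+\sum_{l>1}q_lv_l=0$ and apply $H-E$. This gives $\sum_{l>1}[H,q_l]v_l=0$, so all $q_l$ lie in $\mathcal Z$, a contradiction.

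To take a classical limit we must decide how the constants in $F$ behave as $\hbar\to0$. The next lemma adapts Chevalley's theorem on the extension of places to this purpose.

**Lemma 2** *There exist a valuation ring $A$ of $F$ containing $\mathbf C[\hbar]$, with maximal ideal $\mathfrak m\ni\hbar$, an algebraically closed field $\Phi$ containing $A/\mathfrak m$ and $\mathcal I$, and a map*

$$\chi:A\mathcal Z_0\Psi\to\Phi,\qquad \chi(\Psi)=1,$$

*that is linear over both $A$ and $\mathcal Z_0$.*

**Proof.** Consider the pairs $(A,\mathfrak a)$, where $\mathbf C[\hbar]\subset A\subset F$ is a ring, $\mathfrak a\ni\hbar$ is an ideal of $A$, and

$$\Psi\notin\mathfrak a\mathcal Z_0\Psi. \tag{5}$$

The pair $(\mathbf C[\hbar],(\hbar))$ qualifies, since $1-\hbar R$ is invertible for $R\in\mathcal Z_0$. By Zorn's lemma there is a maximal pair.

The quotient $A\mathcal Z_0\Psi/\mathfrak a\mathcal Z_0\Psi$ is a nonzero cyclic module over the commutative ring $(A/\mathfrak a)\otimes_{\mathbf C}\mathcal I$. It therefore has a quotient that is a field. Its algebraic closure gives $\Phi$ and $\chi$. Let $\mathfrak p$ be the kernel of $A\to\Phi$. Clearing denominators and applying $\chi$ shows that $(A_{\mathfrak p},\mathfrak pA_{\mathfrak p})$ satisfies (5). By maximality, $A$ is local with maximal ideal $\mathfrak a=\mathfrak p$.

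Suppose that neither $y\in F$ nor $y^{-1}$ lies in $A$. Then (5) fails for $A[y]$ and for $A[y^{-1}]$. Thus

$$\Psi=\sum_{r=0}^{\alpha}s_ry^r\Psi=\sum_{r=0}^{\beta}t_ry^{-r}\Psi,\qquad s_r,t_r\in\mathfrak a\mathcal Z_0,\quad \alpha,\beta\ge1 .$$

Let $S$ be the polynomial ring over $\mathcal Z_0$ whose central variables act as the finitely many elements of $\mathfrak a$ occurring here. Let $I$ be the ideal generated by these variables, and put $W=\sum_{0\le j<\alpha+\beta}Sy^j\Psi$. Multiplying the first relation by $y^j$ for $j<\beta$, and the second for $j\ge\beta$, gives $W=IW$.

The Rees ring $\bigoplus I^k$ is a quotient of a polynomial ring over $\mathcal Z_0$, so it is noetherian and the Artin–Rees lemma holds. For large $k$ it gives

$$S\Psi=S\Psi\cap I^kW\subset IS\Psi,$$

which contradicts (5). Hence $A$ is a valuation ring. ▷

Let $A\supset\mathbf C[\hbar]$ be any valuation ring of $F$ with $\hbar$ in its maximal ideal, and let $k$ be its residue field. The reduction of $J\cap(A\otimes\mathcal D)$ is an ideal of $k\otimes\mathcal O[p]$. Denote its zero set in phase space by $Y_A$.

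**Lemma 3** *Every irreducible component of $Y_A$ is Lagrangian.*

**Proof.** Finitely generated torsion-free modules over $A$ are free. Hence $J\cap(A\otimes\mathcal D_j)$ is a direct summand of $A\otimes\mathcal D_j$. Its reduction $J_j\subset k\otimes\mathcal O[p]_j$ therefore has codimension $\dim_FF\mathcal D_j\Psi$, whatever $A$ is. By (4), $\dim Y_A\le n$.

We may assume that $A$ is discrete. Indeed, $\bigoplus J_j$ is an ideal in the noetherian graded ring $\bigoplus k\otimes\mathcal O[p]_j$. Lift finitely many homogeneous generators to $J$. Choose a finitely generated $\mathbf C[\hbar]$-algebra $A_0\subset A$ with fraction field $F$ that contains their coefficients. Its localization at the centre of $A$ is dominated by a discrete valuation ring $A'$ of $F$.

The reductions of the chosen lifts are defined over the residue field $k_0$ of that localization. They generate the graded ideal belonging to $A$, and they lie in the one belonging to $A'$. Since the codimensions agree, they generate the latter too. So $Y_A$ and $Y_{A'}$ come from the same variety over $k_0$.

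Now we use Gabber's theorem [15]. Let $B$ be an algebra and $N$ a finitely generated $B$-module, both flat over $\mathbf Q[\hbar]/\hbar^2$, with $B/\hbar B$ commutative and noetherian. The theorem says that the radical of the annihilator of $N/\hbar N$ is closed under the Poisson bracket.

The completion $\hat A=k[[\pi]]$ is finite and free over $k[[\hbar]]$. Consequently

$$\hat N=\hat A\otimes_A\big((A\otimes\mathcal D)/(J\cap(A\otimes\mathcal D))\big)$$

is finitely generated over $k[[\hbar]]\otimes\mathcal D$ and has no $\hbar$-torsion. The module $\hat N/\hbar\hat N$ is a finite iterated extension of copies of $\hat N/\pi\hat N$, so its support is $Y_A$. Gabber's theorem for $N=\hat N/\hbar^2\hat N$ shows that $Y_A$ is coisotropic. Having dimension at most $n$, it is Lagrangian. ▷

Take $A$, $\Phi$ and $\chi$ from Lemma 2. Let $\sum_r a_r\otimes B_r\in J$, with $a_r\in A$ and $B_r\in\mathcal D$. The $\mathcal Z_0$-module generated by the elements $a_r\Psi$ of $M_E$ is torsion-free, so it has a basis $(v_l)$. Write $a_r\Psi=\sum_lR_{rl}v_l$ with $R_{rl}\in\mathcal Z_0$. The $v_l$ are independent over $\mathcal Z$, hence over $\mathcal Q$. The equation for $\Psi$ thus turns into the operator identities

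$$\sum_rB_rR_{rl}=0\quad\text{for all }l .$$

Taking classical limits and using $\bar a_r=\sum_l\bar R_{rl}\chi(v_l)$, we obtain

$$\sum_r\bar B_r\otimes\bar a_r=0\qquad\text{in }K(p)\otimes_{\mathcal I}\Phi. \tag{6}$$

Let $m$ be the transcendence degree of $\mathcal I$ over $\mathbf C$. A minimal prime of $K(p)\otimes_{\mathcal I}\Phi$ defines a variety over $\Phi$ of dimension $2n-m$, namely a component of the generic level set of $\mathcal I$. By (6) it lies in $Y_A$.

Subvarieties of a Lagrangian variety are isotropic, even if they lie in its singular locus [16, Proposition 1.3.30]. So $m\ge n$, and the symplectic form vanishes on this component. Differentials commute with extension of the ground field, so the form already vanishes in $\bigwedge^2\Omega_{K(p)/\mathcal I}$. Any transcendence basis of $\mathcal I$ is therefore a complete set. This establishes our first main result.

**Theorem 1** *Let $H$ be a polynomial in $\hbar$ and the operators $-i\hbar\partial_a$, with algebraic coefficients. Suppose that it is exactly solvable for uncountably many values of $\hbar$. Then there are $m\ge n$ rational operators commuting with $H$ whose classical limits form a complete set. In particular, the classical Hamiltonian is integrable, in Liouville's sense or in the non-commutative sense, by integrals rational in the momenta and algebraic in the coordinates.*

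There is also a version at one fixed value of Planck's constant. Let $H\in K[\partial]$ be exactly solvable and of order $q\ge1$. Then Theorem 1 applies to $\hbar^qH$. Let $Q$ be the skew field of fractions of $K[\partial]$, and $Q_H$ the centralizer of $H$ in $Q$.

Given $R\in\mathcal Z$, choose a monic $P\in Q[\hbar]$ of least degree with $PR\in Q[\hbar]$. Since $[H,P]R=[H,PR]$ and $[H,P]$ has lower degree, $[H,P]=0$. So $P$ and $PR$ have coefficients in $Q_H$.

If $S\in Q_H$ has order $r$, then $\hbar^jS$ has valuation $j-r$, and its leading term is the principal symbol of $S$. Terms with the same valuation and different $j$ have symbols of different degrees and cannot cancel. Hence $\mathcal I$ is generated by the principal symbols of elements of $Q_H$, and we have the following.

**Theorem 2** *An exactly solvable differential operator of positive order in $n$ variables commutes with $m\ge n$ quotients of differential operators whose principal symbols form a complete set.*

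As an example, take $-\hbar^2\Delta+x^2y^2$ in the plane, which has discrete spectrum [17]. Dilations relate all positive values of $\hbar$ and preserve complexity. By Ziglin's theorem [18], the classical system has no second meromorphic integral. Theorem 1 therefore shows that, for every $\hbar>0$, no eigenbasis consists of functions of bounded complexity.

## III. The Coulomb problem in a homogeneous magnetic field

An analytic function is *differentially algebraic* if it and all its partial derivatives generate a field of finite transcendence degree over $\mathbf C$. This class contains every solution of an ODE that is polynomial in all its arguments. In particular it contains the elementary, hypergeometric, Heun, elliptic and Painlevé functions with fixed parameters. It is closed under algebraic operations, differentiation, composition and inversion of coordinate changes.

Consider the operator (2) with finitely many nuclei of real charges $Z_i$ and total charge $Z=\sum Z_i\ne0$. Put $\zeta=x+iy$ and $\rho=|\zeta|$, and write $\partial,\bar\partial$ for the derivatives in $\zeta,\bar\zeta$. Then $H=-\partial_z^2+H_\perp+V$, where

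$$H_\perp=N-2bL_z,\qquad N=-\partial_x^2-\partial_y^2+b^2\rho^2,\qquad e^{b\rho^2/2}H_\perp e^{-b\rho^2/2}=-4\partial\bar\partial+4b\bar\zeta\bar\partial+2b .$$

The spectrum of $H_\perp$ consists of the Landau levels $\varepsilon_l=(4l+2)b$, $l\ge0$, with projections $\Pi_l$. Let $\mathcal S$ be the Schwartz space on $\mathbf R^2$. A function in $\mathcal S$ lies in the sum of the levels $0,\dots,q$ exactly when it is $e^{-b\rho^2/2}$ times a polynomial in $\bar\zeta$ of degree at most $q$ with coefficients entire in $\zeta$.

Fix a half-space $z\ge z_0\ge1$ free of nuclei. We call a solution of $H\psi=E\psi$ on it, with $E\in\mathbf C$, *admissible* if $e^{-az}\psi(\cdot,z)$ is bounded in $\mathcal S$ for some real $a$. When $E$ is a Landau level we require $a<0$.

Bound states, by which we mean eigenfunctions of the discrete spectrum, are admissible. They decay exponentially by the Combes–Thomas argument [19], and local elliptic estimates control their derivatives.

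For one nucleus on the $z$-axis, consider also any solution with a definite value of $L_z$ such that $e^{-az}\psi$ is square integrable on the half-space. On such functions $H_\perp-N$ is a constant, and elliptic regularity for $-\partial_z^2+N$ gives the required bound on a smaller half-space. So embedded eigenfunctions, scattering states and resonances with definite $L_z$ are admissible whenever $E$ is not a Landau level.

Our method is to expand $\psi$ along the field and to rearrange the expansion in the variable $\bar\zeta/z^2$. An algebraic differential equation would confine the new coefficients to a finitely generated field. Their monodromy shows that this is impossible. Finiteness arguments of this kind go back to Hurwitz [20] and Ostrowski [21]. The use of non-commuting monodromies is modelled on Ziglin [18].

**1. Expansion along the field.**

We have $V\sim\sum_{r\ge1}v_rz^{-r}$, where $v_1=-Z$ and $v_r$ is a polynomial in $\zeta,\bar\zeta$ of degree at most $(r-1)/2$ in $\bar\zeta$. Let $\lambda\ne0$ satisfy $\lambda^2=\varepsilon_l-E$, and put $\eta=\eta_\lambda=Z/(2\lambda)$. The series

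$$\hat\psi_\lambda=e^{-\lambda z}z^{\eta}\sum_{j\ge0}z^{-j}c_j,\qquad c_j\in\mathcal S, \tag{7}$$

is a formal solution if and only if

$$(H_\perp-\varepsilon_l)c_j=2\lambda(j-1)c_{j-1}+(\eta-j+2)(\eta-j+1)c_{j-2}-\sum_{r\ge2}v_rc_{j-r}.$$

For $j\ge1$, the equation with index $j$ determines $(1-\Pi_l)c_j$, and the next one determines $\Pi_lc_j$. So each $c_0\in\Pi_l\mathcal S$ gives exactly one formal solution. By induction,

$$e^{b\rho^2/2}c_j\ \text{ is a polynomial in }\bar\zeta\text{ of degree at most }l+j/2\text{, with entire coefficients.} \tag{8}$$

The following lemma is proved by methods familiar from Agmon and Nirenberg [22].

**Lemma 4** *A nonzero admissible solution is asymptotic, as $z\to+\infty$, to a nonzero finite sum of series (7) with the same $\operatorname{Re}\lambda$. The expansion holds in $\mathcal S$ and may be differentiated in $z$. If several $\lambda$ occur, then all $\lambda$ and $\eta_\lambda$ are purely imaginary.*

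**Proof.** Let $\mathcal H_k$ be the domain of $N^k$, with norm $\|\cdot\|_k=\|N^k\cdot\|_{L^2}$. These norms define the topology of $\mathcal S$, and $O$-estimates will be understood in all of them. Constants $C$ do not depend on $k$, while constants $C_k$ may.

Since $N$ commutes with $H_\perp$, a function of $H_\perp$ has the same norm on every $\mathcal H_k$. The transverse derivatives of $V$ are $O(z^{-2})$, uniformly in $x,y$. Hence $V(z)$ has norm at most $C/z+C_k/z^2$ on $\mathcal H_k$.

*Step 1: the exponential rate.* Let $\gamma$ be the supremum of the $a$ for which $e^{az}\psi$ is square integrable on the half-space. Admissibility gives $\gamma>-\infty$. Suppose that $\gamma=+\infty$, and take $a>0$ with $a^2=4bq-\operatorname{Re}E$, where $q$ is a large integer. Then

$$|(\xi+ia)^2+\varepsilon_l-E|\ge b\qquad(\xi\in\mathbf R,\ l\ge0).$$

Indeed, either the imaginary part has modulus at least $b$, or $\xi=O(1/a)$ and the real part has modulus at least $2b-O(a^{-2})$. The Fourier transform in $z$ now gives

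$$b\|e^{az}\varphi\|_{L^2}\le\|e^{az}(-\partial_z^2+H_\perp-E)\varphi\|_{L^2}.$$

Choose $z_1>z_0$ with $|V|\le b/2$ for $z\ge z_1$. Let $\varphi$ be $\psi$ times a cutoff rising from $0$ to $1$ on $[z_1,z_1+1]$. We get $\|e^{az}\varphi\|_{L^2}\le Ce^{a(z_1+1)}$. Letting $q\to\infty$ shows that $\psi=0$ for $z>z_1+1$, and so everywhere by analyticity. Thus $\gamma$ is finite.

The inequality $\|\psi\|_k\le\|\psi\|_0^{1-1/q}\|\psi\|_{kq}^{1/q}$ transfers the rate $\gamma$ to every $\mathcal H_k$. The equation and the Sobolev inequality in $z$ then give $\psi,\psi'=O(e^{-(\gamma-\epsilon)z})$ for every $\epsilon>0$.

*Step 2: integral equations.* Let $\Lambda$ be the finite set of roots of the equations $\lambda^2=\varepsilon_l-E$ with $\operatorname{Re}\lambda=\gamma$. Admissibility gives $0\notin\Lambda$. The number $\operatorname{Re}\sqrt{\varepsilon_l-E}$ increases strictly with $l$ once it is positive. So $\Lambda$ can have several elements only if they are all purely imaginary. In every case $\sigma=\operatorname{Re}\eta_\lambda$ is the same for all $\lambda\in\Lambda$.

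Define $g_\lambda$ and $h$ by

$$g_\lambda=\frac{e^{\lambda z}}{2\lambda}\Pi_l(\lambda\psi-\psi'),\qquad \psi=\sum_{\lambda\in\Lambda}e^{-\lambda z}g_\lambda+e^{-\gamma z}h .$$

The exponents belonging to $h$ have real parts bounded away from $\gamma$. Solve their constant-coefficient equations by variation of constants, integrating from $z_0$ for those that decay faster than $e^{-\gamma z}$ and from infinity for the others. With $u=e^{\gamma z}\psi$ and some $\delta>0$, this gives

$$g_\lambda'=-\frac{e^{\lambda z}}{2\lambda}\Pi_lV\psi,\qquad h(z)=\int_{z_0}^\infty\mathcal K(z-t)V(t)u(t)\,dt+O(e^{-\delta z}). \tag{9}$$

Here $\mathcal K(t)$ is a function of $H_\perp$ of norm at most $Ce^{-\delta|t|}$.

*Step 3: polynomial bounds.* Fix $k$ and put

$$G=\sum_\lambda\|g_\lambda\|_k,\qquad m(z)=\sup_{t\ge z_0}e^{-\delta|z-t|/2}\|u(t)\|_k .$$

The function $m$ is finite, is bounded below by a positive multiple of $e^{-\delta z/2}$, and satisfies $m(t)\le e^{\delta|z-t|/2}m(z)$. By (9),

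$$\sum_\lambda\|g_\lambda'\|_k+\|h\|_k\le Cm(z)/z\qquad(z\ge z_2),$$

where $z_2$ depends on $k$. For $t,z\ge z_2$ it follows that

$$\|u(t)\|_k\le G(z)+Cz_2^{-1}e^{\delta|z-t|/2}m(z).$$

Taking $z_2$ large, we obtain $m\le2G+C_ke^{-\delta z/2}$, and hence

$$|G'|\le C_*G/z+C_ke^{-\delta z/2},$$

with $C_*>0$ independent of $k$. Integration gives $u=O(z^{C_*})$.

If $u=O(z^{-C_*-1})$, integrating the inequality for $(z^{C_*}G)'$ from infinity shows that $G$ and $m$ decay exponentially. This contradicts the definition of $\gamma$. So $u$ does not decay faster than every power of $z$. For the same reason $\Lambda$ is not empty.

*Step 4: the expansion.* Suppose that a function $\varphi$ satisfies

$$e^{\gamma z}\varphi=O(z^\mu),\qquad e^{\gamma z}(H-E)\varphi=O(z^{\mu-2}).$$

The equation and interpolation give the same bound for $\varphi'$ as for $\varphi$. Decompose $\varphi$ as in Step 2. Equations (9), with the source included, give $h=O(z^{\mu-1})$ and

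$$g_\lambda'=\frac{\eta_\lambda}{z}\big(g_\lambda+e^{2\lambda z}g_{-\lambda}\big)+O(z^{\mu-2}),$$

where $g_{-\lambda}=0$ if $-\lambda\notin\Lambda$. Subtracting $\eta_\lambda e^{2\lambda z}g_{-\lambda}/(2\lambda z)$ from $g_\lambda$ removes the oscillating term. Integration then gives

$$g_\lambda=z^{\eta_\lambda}c^{(\lambda)}+O(z^{\mu-1/2}),\qquad c^{(\lambda)}\in\Pi_l\mathcal S. \tag{10}$$

If $\mu<\sigma$, then necessarily $c^{(\lambda)}=0$.

Apply this repeatedly to $\psi$, starting from Step 3, until $\mu=\sigma$. Take the resulting $c^{(\lambda)}$ as leading coefficients in (7), and subtract long truncations of these series from $\psi$. The difference satisfies our assumptions with $\mu=\sigma-1/2$, and its source is of arbitrarily high order. Repeated use of (10) gives the expansion to all orders. By Step 3, not all $c^{(\lambda)}$ vanish. The equation and interpolation give the expansions of the $z$-derivatives. ▷

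**2. Monodromy of the coefficients.**

Fix a nonzero series (7), put $\nu=\eta+2l$, and write

$$\hat\psi_\lambda=e^{-\lambda z-b\rho^2/2}z^{\nu}\hat u .$$

Substitute $\bar\zeta=sz^2$. By (8), no positive powers of $z$ appear in $\hat u$, so

$$\hat u=\sum_{d\ge0}z^{-d}U_d(\zeta,s), \tag{11}$$

where each $U_d$ is a formal power series in $s$ with coefficients entire in $\zeta$. This rearrangement respects products and derivatives.

Put $\vartheta=s\partial_s$. In the new variables $\partial_z$ becomes $\partial_z-2\vartheta/z$, and $\bar\partial$ becomes $z^{-2}\partial_s$. With $\mathsf D=\partial_z+(\nu-2\vartheta)/z$, the Schrödinger equation reads

$$4b(\vartheta-l)\hat u+(2\lambda\mathsf D+V)\hat u-(\mathsf D^2+4z^{-2}\partial\,\partial_s)\hat u=0. \tag{12}$$

Let $\zeta_i$ be the transverse coordinate of the $i$th nucleus, and put $R_i=(1+(\zeta-\zeta_i)s)^{1/2}$, with $R_i=1$ at $s=0$. Then

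$$V=\sum_{d\ge1}z^{-d}V_d,\qquad V_1=-\sum_iZ_i/R_i ,$$

and every $V_d$ is a polynomial in $\zeta$ and the $R_i^{-1}$. Equation (12) amounts to $(\vartheta-l)U_0=0$ together with

$$4b(\vartheta-l)U_{d+1}+\big(2\lambda(\nu-d-2\vartheta)+V_1\big)U_d=\sum_{j<d}M_{dj}U_j. \tag{13}$$

The $M_{dj}$ are differential operators in $\zeta,s$ with coefficients polynomial in $\zeta$, $s$ and the $R_i^{-1}$. In particular $U_0=f(\zeta)s^l$, where $f\ne0$ is the coefficient of $\bar\zeta^{\,l}$ in $e^{b\rho^2/2}c_0$.

**Lemma 5** *For every $j\ge1$, the coefficient $U_j$ does not belong to the field $\mathbf C(U_0,\dots,U_{j-1})$.*

**Proof.** Let $\zeta$ range over a small disc $\Delta$ whose closure avoids the $\zeta_i$. The branch points $s=-1/(\zeta-\zeta_i)$ then stay in small closed discs. Remove these discs and the origin from the $s$-plane, and call the remaining domain $\Sigma$.

Equation (13) determines $s^{-l}U_{d+1}$ by one integration in $s$. By induction, the $U_d$ converge near $s=0$ and continue holomorphically to $\Delta\times\tilde\Sigma$, where $\tilde\Sigma$ is the universal cover.

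Let $\mathcal V$ be the space of all formal solutions (11) of (12) with coefficients holomorphic on $\Delta\times\tilde\Sigma$. Let $\mathcal V_d$ consist of those whose coefficients of index less than $d$ vanish. For an element of $\mathcal V_d$, equation (13) gives

$$U_d=g(\zeta)s^l,\qquad U_{d+1}=-\frac{g(\zeta)s^l}{4b}\int(Z-2\lambda d+V_1)\frac{ds}{s}. \tag{14}$$

Continuation along a loop that returns every $R_i$ to its initial branch is an automorphism $T$ of $\mathcal V$. Say that $T$ has *order $j$ and symbol $\tau(d)$* if, for every $d$ and every element of $\mathcal V_d$, it fixes the coefficients of index less than $d+j$ and adds $\tau(d)U_d$ to $U_{d+j}$.

Let $T_+$ be continuation along a small positive circle about $s=0$. Let $T_-$ be continuation along the following loop. First follow a loop that encircles all branch points once, so that every $R_i$ changes sign. Then follow the small circle, and then retrace the first loop.

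At $s=0$ we have $V_1=-Z$ on the initial sheet and $V_1=+Z$ on the other. By (14), both automorphisms have order one, with symbols

$$\tau_+(d)=\kappa d,\qquad \tau_-(d)=\kappa\,(d-Z/\lambda),\qquad \kappa=\pi i\lambda/b .$$

Put $T_1=T_-T_+^{-1}$ and $T_{j+1}=T_+T_jT_+^{-1}T_j^{-1}$. Then $T_1$ has order one and constant symbol $\tau_1=-\kappa Z/\lambda$. If $T_j$ has order $j$ and constant symbol $\tau_j$, then $T_{j+1}$ has order $j+1$ and symbol

$$\kappa(d+j)\tau_j-\tau_j\kappa d=j\kappa\tau_j .$$

Therefore $\tau_j=-(j-1)!\,\kappa^jZ/\lambda\ne0$.

Now apply $T_j$ to $\hat u$. It fixes $U_0,\dots,U_{j-1}$ and changes $U_j$ by $\tau_jfs^l\ne0$. Analytic continuation preserves rational identities, so $U_j$ is not a rational function of the preceding coefficients. ▷

**3. Algebraic differential equations.**

The next statement is essentially due to Hurwitz [20]. We include its short proof.

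**Lemma 6** *Let $\hat u=\sum U_dX^d$ have coefficients in a field containing $\mathbf C$, and let $\theta=-X\,d/dX$. Suppose that $P(X,\hat u,\theta\hat u,\dots,\theta^q\hat u)=0$ for a nonzero $P\in\mathbf C[X,Y_0,\dots,Y_q]$. Then $U_d\in\mathbf C(U_0,\dots,U_{d-1})$ for all large $d$.*

**Proof.** Choose $P$ of least total degree in the $Y_j$. Then the series $\partial P/\partial Y_j$, evaluated at $\hat u$, do not all vanish. Let $k$ be their least order, and let $a_j\in\mathbf C[U_0,\dots,U_k]$ be their coefficients of $X^k$.

For $d>k$, Taylor's formula shows that the coefficient of $X^{d+k}$ in the equation is $U_d\sum_ja_j(-d)^j$ plus a polynomial in $U_0,\dots,U_{d-1}$. The factor multiplying $U_d$ vanishes for only finitely many $d$. ▷

Suppose that a nonzero admissible solution $\psi$ is differentially algebraic on some open set. Put

$$w=e^{b\rho^2/2}\psi,\qquad \theta=z\partial_z+2\bar\zeta\bar\partial .$$

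The functions $\theta^jw/w$ lie in a field of finite transcendence degree. So there is a nonzero homogeneous polynomial $P$ with constant coefficients such that

$$P(w,\theta w,\dots,\theta^qw)=0. \tag{15}$$

By analyticity this holds on the whole half-space.

Insert the expansion of Lemma 4. If it consists of one series, then $e^{b\rho^2/2}\hat\psi_\lambda$ satisfies (15) formally.

If there are several nonzero series, the left side of (15) expands in integer powers of $z$ multiplied by finitely many distinct functions $e^{i\alpha z}z^{i\beta}$, with $\alpha,\beta$ real. These functions are orthonormal for the mean $\lim_{T\to\infty}(\log T)^{-1}\int_1^T(\cdot)\,dz/z$. So all coefficients of the expansion vanish separately. Choose the series whose $\lambda$ has the largest imaginary part. The terms containing $e^{-\lambda z\deg P}$ come from it alone, and again $e^{b\rho^2/2}\hat\psi_\lambda$ satisfies (15).

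Cancel the factor $e^{-\lambda z}z^\nu$ by homogeneity. This replaces $\theta$ by $\theta-\lambda z+\nu$, which is an invertible triangular substitution in the arguments of $P$. Thus $\hat u$ satisfies a nonzero polynomial equation in $\hat u,\theta\hat u,\dots,\theta^q\hat u$ with coefficients in $\mathbf C[z]$.

The derivation $\theta$ annihilates $\zeta$ and $s$. On the series (11) it acts as $-X\,d/dX$, where $X=1/z$. After multiplication by a power of $X$, Lemma 6 applies and contradicts Lemma 5. We have arrived at our second main result.

**Theorem 3** *Let $b>0$ and $\sum Z_i\ne0$. No nonzero admissible solution of $H\psi=E\psi$, with $H$ given by (2), is differentially algebraic on any open set. In particular, this holds for every bound state of the hydrogen atom, and of every one-electron molecule with fixed nuclei, in a homogeneous magnetic field of any nonzero strength and any direction.*

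## IV. Concluding Remarks

Theorems 1 and 2 show that the link between solvability and symmetry does not depend on the product form of the solutions. For operators with algebraic coefficients, every reduction to linear ODEs of bounded complexity that yields a complete family of solutions is accompanied by a complete set of symmetry operators. Since the leading coefficients of $H$ need not be constant, the theorems also cover trigonometric and elliptic potentials that become algebraic after a change of variables.

The symmetry operators we obtain are quotients of differential operators. We do not know whether, for equation (1), they can always be replaced by differential operators.

Theorem 3 shows how essential the compensating potential in the Coulomb example of [4] is. Add $\alpha\rho^2$ to the operator (2) with one nucleus at the origin. For $\alpha=-b^2$ the equation separates. For every $\alpha>-b^2$, its restriction to a fixed value of $L_z$ is again (2), with $b$ replaced by $(b^2+\alpha)^{1/2}$ and a shifted energy. None of its exponentially decaying eigenfunctions with definite $L_z$ is then differentially algebraic.

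Theorem 3 also holds for the Pauli equation, since in a homogeneous field the spin term only shifts the energy. It does not exclude representations by infinite series, such as that of [12], or by definite integrals. Its proof uses the Landau levels in an essential way, and it does not decide the corresponding question for three or more Coulomb centres without a magnetic field.
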